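\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eb}{\bar e}
\newcommand{\lie}{\mathfrak g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\bf On The Gaugings And Vacua Of Maximal Supergravity\\[2mm]
In Six Dimensions}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{6mm}
\centerline{\bf Abstract}
\medskip

The consistency constraints of gauged maximal D=6 supergravity are solved
completely. Up to duality, every gauging is shown to be a Scherk-Schwarz
circle reduction of a maximal D=7 supergravity, in general a gauged one. All
critical points of all the scalar potentials are then determined. There are
no AdS$_6$ or dS$_6$ vacua, with or without supersymmetry. The Minkowski
vacua form a single three-parameter family and are absolute minima.

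\section{Introduction}

Gauged maximal supergravities supply many of the explicit backgrounds of the
AdS/CFT and domain-wall/QFT correspondences \cite{BST}. One would therefore
like to know, in each dimension, what these theories are and which vacua they
have. The gaugings have been classified in D=9 and D=8 \cite{DFMR} and the
D=8 vacua are known \cite{dRDY}. Similar results exist for half-maximal
supergravity in D=7 \cite{DFM}. Here we answer both questions for the maximal
theory in six dimensions.

The ungauged D=6 model \cite{Tanii} has 1 graviton, 5 two-forms, 16 vectors
and 25 scalars. Its duality group is $G=$ Spin(5,5), which we take to be
connected, and the maximal compact subgroup $K$ is locally
SO(5)$\times$SO(5). The first gauging was found by Cowdall \cite{Cowdall},
who reduced the D=7 SO(5) model \cite{PPvN} on a circle and noted that its
non-compact forms can be treated in the same way. He showed that the coupling
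constant can then be switched off, and found a domain wall in place of a
maximally symmetric ground state.

Bergshoeff, Samtleben and Sezgin \cite{BSS} later constructed the Lagrangian
of an arbitrary gauging. It depends on an embedding tensor $\theta$ in the
$\underline{144}$ of $G$, subject to quadratic equations in the
$\underline{10}+\underline{126}+\underline{320}$. They, and subsequently
Karndumri and Nuchino \cite{KN1,KN2,KN3}, found solutions by restricting
$\theta$ to a few representations of GL(5) or SO(4,4). Only some of these
were recognised as reductions from D=7. To our knowledge neither the general
solution nor the set of vacua has been determined. A maximally supersymmetric
AdS$_6$ is excluded by the list of superalgebras \cite{Nahm}, but this leaves
open vacua with less supersymmetry or none. Such AdS vacua do occur in the
maximal theories in both D=7 and D=5, and the latter also have de Sitter
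vacua \cite{PPvNW,DIP}.

We shall solve the equations without making an ansatz. One of them says that
$\theta$ singles out a null subspace of $\mathbb R^{5,5}$, and in a basis
adapted to this subspace the others become elementary. The solutions are of
five types. Each of them, in a suitable duality frame, consists of a D=7
embedding tensor and an SL(5) generator which leaves it invariant. Thus the
construction of \cite{Cowdall} produces {\it all} the D=6 gaugings, once one
starts from a general D=7 model \cite{SW} and allows a Scherk-Schwarz twist
\cite{SS}. The solution is explicit enough for us to extremise every
potential with respect to all 25 scalars.

Throughout, a gauging means a theory of \cite{BSS}. Gaugings of the trombone
symmetry \cite{LDS}, which have no action, are not included. A vacuum means a
maximally symmetric solution with constant scalars and vanishing form fields,
that is, a critical point of the potential.

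Section two contains the solution of the constraints. In section three we
establish the D=7 origin and in section four we find the vacua. Section five
gives our conclusions. The component forms of the constraints and of the
potential are derived in appendices A and B.

\section{Solution of the constraints}

According to \cite{BSS}, the gaugings are given by the real vector-spinors
$\theta^{AM}$, with $A=1,\dots,16$ and $M=1,\dots,10$, which obey
\be
\gamma_{M\,AB}\,\theta^{BM}=0,\qquad
\theta^{AM}\theta^{BN}\eta_{MN}=0,\qquad
\theta^{AM}\theta^{B[N}(\gamma^{P]})_{AB}=0 .
\label{con}
\ee
We call two solutions equivalent if they are related by $G$.

Let $e_m,\eb^m$ ($m=1,\dots,5$) be a null basis of the vector representation,
regarded also as Clifford generators with $\{e_m,\eb^n\}=\delta_m^n$. Spinors
are polynomials in the $e_m$, and $\eb^m$ annihilates the spinor $1$. The
$\underline{16}$ consists of the odd polynomials
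\be
\psi=(x^n,\omega_{np},\tau)\equiv
x^ne_n+\tfrac12\omega_{np}\,\eb^n\eb^p\Omega+\tau\Omega,
\qquad \Omega=e_1e_2e_3e_4e_5 ,
\label{spinor}
\ee
whose three terms have degrees 1, 3 and 5. We write
\be
\theta=e_m\otimes\theta^m+\eb^m\otimes\theta_m ,
\ee
the first factor being the vector and the second the spinor. For two-forms we
use the abbreviation
$(\omega\times\omega')^m=\frac14\epsilon^{mnpqr}\omega_{np}\omega'_{qr}$.

The elements of $G$ that we need are the changes of basis GL$^+$(5), the
shifts generated by $e_me_n$ or by $\eb^m\eb^n$, and the rotations
\be
R_{mn}=\gamma_m\gamma_n\in K,\qquad \gamma_m=e_m+\eb^m,\qquad m\ne n .
\ee
On vectors $R_{mn}$ exchanges $e_m$ with $-\eb^m$ and $e_n$ with $-\eb^n$. On
a spinor monomial it deletes each of $e_m,e_n$ if present and inserts it if
absent, up to a sign.

Two special forms of $\theta$ will occur. The first is
\be
\theta^m=(Y^{mn},0,0),\qquad \theta_m=(M_m{}^n,Z_{m,np},0),
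\label{seven}
\ee
with $Y$ symmetric, $\tr M=0$ and $Z_{[m,np]}=0$. For any matrix $h$ put
\be
(h\cdot Z)_{m,np}=h_m{}^kZ_{k,np}+h_n{}^kZ_{m,kp}+h_p{}^kZ_{m,nk}.
\ee
As shown in appendix A, the constraints on (\ref{seven}) are
\be
Y^{nk}Z_{m,pk}+(Z_m\times Z_p)^n=0,\qquad M^TY+YM=0,\qquad M\cdot Z=0 .
\label{con7}
\ee
Moreover, if $\theta^m$ is as in (\ref{seven}) with $Y$ symmetric, the linear
constraint forces $\theta_m$ to have the stated form. The second special form
is
\be
\theta^m=(Y^{mn},f^m{}_{np},\xi^m),\qquad \theta_m=0 .
\label{mag}
\ee
Here the linear constraint says that $Y$ is symmetric and $f^m{}_{mp}=0$, and
the quadratic ones are
\begin{gather}
f^m{}_{pk}Y^{nk}+f^n{}_{pk}Y^{mk}=0, \label{m1}\\
c^{mnp}=c^{mpn},\qquad
c^{mnp}\equiv\xi^mY^{np}+\xi^nY^{mp}-(f^m\times f^n)^p . \label{m2}
\end{gather}
As in \cite{BSS}, we call (\ref{mag}) magnetic and the case $Y=0$ of
(\ref{seven}) electric.

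The result of this section is the following.
\medskip

\noindent{\it Every solution of (\ref{con}) is equivalent to a solution of
exactly one of the types I--V below, and every tensor in the list is a
solution.}
\begin{itemize}
\item[I.] The form (\ref{seven}) with $Y=0$, and with $Z,M$ as in (a) or (b).

(a) For $i,j\le4$ the only independent components of $Z$ are
$Z_{i,5j}=w_{ij}=w_{ji}$ and $Z_{5,5j}=z_j$. Here $w$ and $z$ are arbitrary,
and $M$ is any solution of the linear equations
\be
M=\begin{pmatrix}A&0\\ v^T&-\alpha\end{pmatrix},\quad \alpha=\tr A,\qquad
\begin{aligned}Aw+wA^T&=\alpha w,\\ wv+Az&=2\alpha z .\end{aligned}
\label{Ia}
\ee

(b) For $i,j,k,l\le3$ the only components of $Z$ are
$Z_{i,jk}=C_i{}^l\epsilon_{ljk}$, with $C$ traceless and invertible. In $3+2$
blocks,
\be
M=\begin{pmatrix}A&*\\ 0&A'\end{pmatrix},\qquad
\tr A=\tr A'=0,\qquad [A,C]=0 .
\label{Ib}
\ee
\item[II.] The form (\ref{seven}) with $Y$ invertible and $Z=M=0$. These are
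the SO(5), SO(4,1) and SO(3,2) models of \cite{Cowdall}.
\item[III.] The form (\ref{seven}) with $Z=0$, $Y=\diag(0,Y')$ and
$M=\diag(M',0)$, where $Y'$ is an invertible symmetric $3\times3$ matrix and
$M'$ an invertible traceless $2\times2$ matrix.
\item[IV.] The form (\ref{mag}) with $Y=0$, where $f$ gives the structure
constants of a solvable unimodular Lie algebra $\lie$ with
$\dim[\lie,\lie]=4$, and $\xi\notin[\lie,\lie]$.
\item[V.] The form (\ref{mag}) with $Y=\xi=0$, where $f$ gives the structure
constants of $\mathfrak{sl}(2,\mathbb R)\ltimes\mathbb R^2$.
\end{itemize}

To prove this, regard $\theta$ as a $10\times16$ matrix and let
$W\subset\mathbb R^{5,5}$ be its image. The second equation of (\ref{con})
says that $W$ is null, so $\theta$ has rank at most five. The null 5-planes
form two orbits of $G$, represented by the span of the $e_m$ and the span of
the $\eb^m$, and a null subspace of smaller dimension lies in a plane of each
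orbit \cite{Chev}. There are therefore two mutually exclusive cases. Either
$\theta$ is equivalent to an electric tensor, or it is equivalent to a
magnetic tensor of rank five.

\paragraph{The electric case.}
With $Y=0$, the first equation of (\ref{con7}) says that every two-form in
the span of the $Z_m$ is decomposable. The corresponding 2-planes meet
pairwise, so they either share a line or lie in a common 3-space $F$. Hence
either the $Z_m$ have a common factor $u$, or they span the whole of
$\Lambda^2F$. (A proper subspace of $\Lambda^2F$ has a common factor.)

In the first case $u$ can be chosen to be an eigenvector of $M$. Indeed
$e^{tM}$ fixes $Z$. If the span of the $Z_m$ has dimension two or more, the
line through $u$ is unique and hence invariant. If it has dimension one, then
$Z_{m,np}=u_m\omega_{np}$, the line through this $u$ is invariant, and
$Z_{[m,np]}=0$ says that $u$ is a factor of $\omega$. If $Z=0$ we take any
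real eigenvector of the $5\times5$ matrix $M$. Now rotate $u$ into the fifth
direction. Then $Z_{m,jk}=0$ and $M_i{}^5=0$ for $i,j,k\le4$, and the cyclic
identity makes $Z_{i,5j}$ symmetric. The only non-trivial components of
$M\cdot Z=0$ are $(i,5j)$ and $(5,5j)$, which are the two equations in
(\ref{Ia}). Such tensors $Z$ were introduced, as an ansatz in D=7, in
\cite{SW}.

In the second case rotate $F$ into the first three directions and let
$a=4,5$. The cyclic identity gives $Z_a=0$ and $\tr C=0$, and $C$ is
invertible because the $Z_i$ span $\Lambda^2F$. The equation $M\cdot Z=0$
becomes $M_a{}^i=0$ and $[A,C]+(\tr A)C=0$. Multiplying by $C^{-1}$ and
taking the trace gives $\tr A=0$, and we have (\ref{Ib}).

\paragraph{The magnetic case.}
The five spinors $\theta^m$ are now linearly independent. Let $r$ be the rank
of $Y$. Choose a basis in which $Y^{ij}$, $i,j\le r$, is invertible and the
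other entries vanish, and let $a,b,c,d>r$.

Suppose first that $r\ge1$. The $(a,j)$ components of (\ref{m1}) give
$f^a{}_{pj}=0$. The $(i,j)$ components say that
$f_{i,np}\equiv(Y^{-1})_{il}f^l{}_{np}$ obeys $f_{i,pj}=-f_{j,pi}$. Hence
$f_{i,np}=\beta_{inp}$ for a totally antisymmetric tensor $\beta_{mnp}$. The
shifts generated by $e_me_n$ preserve the form (\ref{mag}), leave $Y$
unchanged, and add to $f^m{}_{np}$ the contraction of $Y^{mk}$ with an
arbitrary totally antisymmetric tensor (appendix A). We use them to set
$f^i=0$. Only the traceless tensor $f^a{}_{bc}$ and the vector $\xi$ remain
besides $Y$.

If $r=1$, then $c^{1a1}=c^{11a}$ gives $\xi^a=0$, and $c^{ab1}=c^{a1b}$ gives
$f^a\wedge f^b=0$. The four two-forms $f^a$ thus span a null subspace of
$\Lambda^2\mathbb R^4\simeq\mathbb R^{3,3}$ and are linearly dependent. So
are the $\theta^a$, and this case does not occur.

If $r\ge2$, the lower indices of $f$ take at most three values, so
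$f^m\times f^n=0$. Equation (\ref{m2}) reduces to $\xi^nY^{mp}=\xi^pY^{mn}$.
A non-zero $\xi$ would make all rows of $Y$ parallel, so $\xi=0$. For $r\ge3$
a traceless $f^a{}_{bc}$ vanishes. Independence of the $\theta^m$ then
requires $r=5$, which is type II. For $r=2$ we have
$f^a{}_{bc}=\epsilon_{bcd}\zeta^{ad}$ with $\zeta$ symmetric, and invertible
because the rank is five. Then
\be
\theta=Y^{ij}e_i\otimes e_j-\zeta^{ab}e_a\otimes e_1e_2e_b,\qquad
R_{12}\theta=Y^{ij}\epsilon_{jk}\,\eb^i\otimes e_k+\zeta^{ab}e_a\otimes e_b ,
\ee
and $R_{12}\theta$ is the general tensor of type III.

If $r=0$, then $\xi$ is unconstrained and (\ref{m2}) is the Jacobi identity,
by (\ref{jac}). So $f$ defines a unimodular Lie algebra $\lie$. These are the
data of a reduction of D=11 supergravity on a group manifold with four-form
flux \cite{SS,HRE,BSS}. The rank is five exactly when $[\lie,\lie]$ and $\xi$
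together span $\lie$. For solvable $\lie$ this is type IV. Otherwise, by
Levi's theorem, $\lie$ is the semidirect sum of a three-dimensional simple
algebra and a two-dimensional radical. If the action on the radical were
trivial, the radical would be unimodular, hence abelian, and $[\lie,\lie]$
would have dimension three, which is too small. The only non-trivial real
action is the doublet of $\mathfrak{sl}(2,\mathbb R)$, and its irreducibility
makes the radical abelian. In that case $[\lie,\lie]=\lie$. The shifts add to
$\xi$ an arbitrary element of $[\lie,\lie]$, so we may set $\xi=0$ and obtain
type V.

Finally, an equivalence between magnetic tensors of rank five preserves the
span of the $e_m$. It therefore acts on $Y$, and on $f$ when $Y=0$, by a
change of basis and a rescaling. Thus $r$ and $\lie$ distinguish the types
II--V, which completes the proof. Within a given type we have not removed all
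equivalences.

\section{The D=7 origin}

The gaugings of maximal D=7 supergravity \cite{SW} are given by tensors
$Y_{MN}$ and $Z^{MN,P}$ in the $\underline{15}$ and $\underline{40}$ of SL(5)
which satisfy
\be
Y_{MQ}Z^{QN,P}+2\epsilon_{MRSTU}Z^{RS,N}Z^{TU,P}=0 .
\label{SWcon}
\ee
A generator $M$ of SL(5) which leaves $Y$ and $Z$ invariant is a symmetry of
the gauged action. One may therefore reduce on a circle with fields depending
on its coordinate $x^7$ through $e^{x^7M}$ \cite{SS}. The D=7 embedding
tensor then becomes the $\underline{15}+\underline{40}$ of the
$\underline{144}$, and the twist becomes the $\underline{24}$. We take this
dictionary from \cite{BSS}; see also \cite{KN1,KN2}. Each of the three
representations occurs once in the $\underline{144}$, and together they make
up (\ref{seven}).

After upper and lower indices are interchanged and $Z^{NP,M}$ is identified
with $-\frac18Z_{m,np}$, equation (\ref{SWcon}) is the first equation of
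(\ref{con7}). The other two say that $M$ leaves $Y$ and $Z$ invariant. The
solutions of the form (\ref{seven}) are thus precisely the twisted circle
reductions. We now show that they exhaust the gaugings.
\medskip

\noindent{\it Every solution of (\ref{con}) is equivalent to one of the form
(\ref{seven}).}
\medskip

Types I, II and III already have this form. For the other two it is enough,
by the remark after (\ref{con7}), to find a frame in which
$\theta^m=Y^{mn}e_n$ with $Y$ symmetric.

For type IV let $e_1,\dots,e_4$ span $[\lie,\lie]$. Then $f^5=0$ and
$\theta^5=\xi^5\Omega$. The rotation $R_{12}R_{34}$ sends the vectors
$e_1,\dots,e_4$ to $-\eb^1,\dots,-\eb^4$ and the spinor $\Omega$ to
$\pm e_5$. It therefore gives (\ref{seven}) with
$Y=\diag(0,0,0,0,\pm\xi^5)$.

For type V let $e_4,e_5$ span the abelian ideal and let $i,j,k,l\le3$. The
only components of $f^i$ are $f^i{}_{jk}=\epsilon_{jkl}N^{il}$, with $N$
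symmetric, invertible and indefinite. Hence $\theta^i=-N^{il}e_le_4e_5$. The
rotation $R_{45}$ sends this spinor to $N^{il}e_l$ and the vectors $e_4,e_5$
to $-\eb^4,-\eb^5$. It gives (\ref{seven}) with $Y=\diag(N,0,0)$, and the
statement follows.

The change of frame is essential. For example, the gauging in the
$\underline{10}$ of GL(5) studied in \cite{BSS,KN2},
\be
\theta=e_4\otimes e_5-e_5\otimes e_4
-\tfrac23\sum_{i\le3}\eb^i\otimes e_ie_4e_5 ,
\ee
is not of the form (\ref{seven}). But $R_{45}$ turns it into a twist of the
ungauged D=7 theory by $M=\frac13\diag(2,2,2,-3,-3)$.

There is also a counterpart of the $g\rightarrow0$ limit of \cite{Cowdall}.
By (\ref{var}) below, the centre of GL$^+$(5) acts as
$(Y,Z,M)\rightarrow(cY,cZ,c^5M)$. The ungauged theory thus lies in the
closure of the duality orbit of every gauging. In particular, every
$G$-invariant polynomial in $\theta$ without constant term vanishes on all
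solutions of (\ref{con}).

\section{The vacua}

The potential depends on the scalars only through the T-tensor, obtained by
acting on $\theta$ with the coset representative. The T-tensor is again a
solution of (\ref{con}), and in this section $\theta$ denotes it. Up to a
positive constant the potential of \cite{BSS} is (appendix B)
\be
V=2\sum_m\left(|\theta^m|^2+|\theta_m|^2\right)
-\left|\eb^m\theta^m+e_m\theta_m\right|^2 ,
\label{V}
\ee
where the spinor monomials are orthonormal. It is invariant under $K$.
Following the method of \cite{DGR,DI}, we find all vacua of all gaugings at
once by looking for the solutions $\theta$ at which $\delta V=0$ for every
generator of $G$. Let $J_{mn}$ be the antisymmetric matrix whose only
non-zero entries are $1$ in position $(m,n)$ and $-1$ in position $(n,m)$.
\medskip

\noindent{\it A point is critical if and only if its T-tensor is related by
$K$ to (\ref{seven}) with}
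\be
Y=y\,\diag(1,1,0,0,0),\qquad Z=0,\qquad M=m_1J_{12}+m_2J_{34}.
\label{vac}
\ee
{\it At such a point $V=0$, and $V\ge0$ on the whole scalar manifold of that
theory.}
\medskip

Since $V$ is not $G$-invariant, we first sharpen the classification. Consider
three sets of solutions: those of the form (\ref{seven}) with $Z=0$, the
electric ones, and the magnetic ones of rank five with $Y=0$. By section two,
every solution is equivalent to a member of one of them. The first two sets
are preserved by the group $P$ generated by GL$^+$(5) and the $\eb\eb$
shifts. On the first set these shifts act by
\be
Y\rightarrow Y,\qquad M\rightarrow M+\Lambda Y,\qquad \Lambda^T=-\Lambda ,
\label{shift}
\ee
because they fix spinors of degree one. The third set is preserved by the
group $P'$ generated by GL$^+$(5) and the $ee$ shifts. The Iwasawa
decomposition gives $G=KP=KP'$. Hence every T-tensor is related to a member
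of one of the three sets by $K$ alone. Note also that the forms I(a) and I(b)
were reached by rotations, which lie in $K$.

On (\ref{seven}) the potential is $V=V_Y+V_Z+V_M$, where
\be
\begin{gathered}
V_Y=2\tr Y^2-(\tr Y)^2,\qquad V_M=\tfrac12|M+M^T|^2,\\
V_Z=Z_{m,np}Z_{m,np}-Z_{m,mp}Z_{n,np},
\end{gathered}
\label{V7}
\ee
and $|X|^2=\tr XX^T$. A generator $h$ of GL(5) acts by
\be
\begin{gathered}
\delta Y=-h^TY-Yh+\tfrac12(\tr h)Y,\qquad
\delta Z=h\cdot Z-\tfrac12(\tr h)Z,\\
\delta M=[h,M]+\tfrac12(\tr h)M .
\end{gathered}
\label{var}
\ee
Taking $h=1$, we find that a critical point has
\be
V_Y+V_Z+5V_M=0 .
\label{dil}
\ee
This would still allow $V=-4V_M<0$. To exclude it we use the following
inequality. If $\Pi$ is an orthogonal projector whose image is preserved by
$X$ or by $X^T$, then
\be
\left|\tr\Pi[X,X^T]\right|\le\tfrac12|X+X^T|^2 .
\label{ineq}
\ee
Indeed $X$ is block triangular. The left side is the squared norm of its
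off-diagonal block, and this block appears twice in $X+X^T$.

\paragraph{The set $Z=0$.}
If $Y$ is invertible, $MY^{-1}$ is antisymmetric by (\ref{con7}). Using it as
the generator of (\ref{shift}) gives $\delta M=M$ and $\delta Y=0$, so
$V_M=0$. If $Y$ is singular, take $h=\Pi$, the projector on its kernel, of
dimension $d\ge1$. With (\ref{dil}) this gives
\be
0=\delta V=d(V_Y+V_M)+2\tr\Pi[M,M^T]=-4dV_M+2\tr\Pi[M,M^T].
\ee
By (\ref{con7}), $M$ preserves the kernel, so (\ref{ineq}) again gives
$V_M=0$.

In both cases $M$ is antisymmetric, $V_Y=0$, and the first variation of $V_M$
vanishes. A general symmetric $h$ then gives $2Y^2=Y\tr Y$. Every non-zero
eigenvalue of $Y$ thus equals $\frac12\tr Y$, so there are two of them or
none. Since $M$ is antisymmetric and commutes with $Y$, a rotation brings the
pair to the form (\ref{vac}).

\paragraph{The electric set.}
For I(b) one finds $V_Z=\frac12|C+C^T|^2$. This is positive, since an
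invertible $3\times3$ matrix cannot be antisymmetric. So (\ref{dil}) fails
and there is no critical point.

For I(a) the potential is $V=V_w+|z|^2+V_A+|v|^2$, with
\be
V_w=2\tr w^2-(\tr w)^2,\qquad V_A=\tfrac12|A+A^T|^2+2\alpha^2 .
\ee
For $h=\left(\begin{smallmatrix}H&0\\ \lambda^T&s\end{smallmatrix}\right)$
and $t=\tr h$, the variations (\ref{var}) read
\be
\begin{aligned}
\delta w&=Hw+wH^T+(s-\tfrac t2)w, &
\delta z&=Hz+(2s-\tfrac t2)z+w\lambda,\\
\delta A&=[H,A]+\tfrac t2A, &
\delta v&=-H^Tv+(s+\tfrac t2)v+(A^T+\alpha)\lambda .
\end{aligned}
\ee
Taking first only $s=1$, and then only $H=1$, we obtain
\be
V_w+V_A+3|z|^2+3|v|^2=0,\qquad |z|^2=2V_A+|v|^2 .
\label{two}
\ee
We claim that $z=v=0$.

Suppose that $w$ is invertible. Multiply $Aw+wA^T=\alpha w$ by $w^{-1}$ and
take the trace. This gives $2\alpha=4\alpha$, so $\alpha=0$. Equations
(\ref{Ia}) then give $A^Tw^{-1}z=-w^{-1}Az=v$. The variation with only
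$\lambda=w^{-1}z$ is therefore $\delta z=z$, $\delta v=v$, and $\delta V=0$
gives the claim.

Suppose instead that $w$ has a kernel of dimension $d\ge1$, and take only
$H=\Pi$, the projector on it. Eliminating $V_w$ by (\ref{two}), we find
\be
\tfrac12\delta V=d\left(V_A+|z|^2+2|v|^2\right)
+|\Pi z|^2-|\Pi v|^2+\tr\Pi[A,A^T].
\ee
By (\ref{Ia}), $A^T$ preserves the kernel, so the last term is at least
$-V_A$. Hence $\frac12\delta V\ge|z|^2+|v|^2$, and the claim again follows.

Equations (\ref{two}) now give $V_A=V_w=0$. So $A$ is antisymmetric and
commutes with $w$, and a general symmetric $H$ gives $2w^2=w\tr w$. As
before, we can rotate to $w=y\,\diag(1,1,0,0)$ and $A=m_1J_{12}+m_2J_{34}$.
Then
\be
\begin{split}
\theta={}&\eb^1\otimes(m_1-ye_3e_4)e_2-\eb^2\otimes(m_1-ye_3e_4)e_1\\
&+m_2(\eb^3\otimes e_4-\eb^4\otimes e_3).
\end{split}
\ee
Write $(m_1,y)=\mu(\cos\phi,\sin\phi)$ and apply
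$\exp\phi(e_3e_4+\eb^3\eb^4)\in K$. This commutes with $e_1,e_2$, fixes the
spinors $e_3,e_4$, and sends the spinor $m_1-ye_3e_4$ to $\mu$. It sends the
vectors $\eb^3$ and $\eb^4$ to $\eb^3\cos\phi-e_4\sin\phi$ and
$\eb^4\cos\phi+e_3\sin\phi$. The result is (\ref{seven}) with $Z=0$ and
\be
Y=-m_2\sin\phi\,\diag(0,0,1,1,0),\qquad M=\mu J_{12}+m_2\cos\phi\,J_{34},
\ee
which is (\ref{vac}) after exchanging the two planes and renaming the
parameters.

\paragraph{The magnetic set.}
Here $V=V_f+|\xi|^2$, with
\be
V_f=\tfrac12f^m{}_{np}f^m{}_{np}+f^m{}_{np}f^n{}_{mp}.
\label{Vf}
\ee
The second term is $\sum_p\tr({\rm ad}\,e_p)^2$. The generator $h=1$ gives
$\delta f=-\frac32f$ and $\delta\xi=-\frac72\xi$, so a critical point needs
\be
3V_f+7|\xi|^2=0 .
\label{dilf}
\ee
If $\lie$ is solvable then $\xi\ne0$. Rotate $[\lie,\lie]$ into the first
four directions. Its elements are ad-nilpotent by Lie's theorem, so
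\be
V_f=\tfrac12f^i{}_{jk}f^i{}_{jk}+\tfrac12|D+D^T|^2\ge0,\qquad
D^i{}_j=f^i{}_{5j},
\ee
and (\ref{dilf}) fails. If $\lie=\mathfrak{sl}(2,\mathbb R)\ltimes\mathbb R^2$,
rotate the abelian ideal into the directions $a,b=4,5$. With $N$ as in
section three and $(\rho_i)^a{}_b=f^a{}_{ib}$,
\be
V_f=2\tr N^2-(\tr N)^2+\tfrac12f^a{}_{ij}f^a{}_{ij}
+\tfrac12\sum_i|\rho_i+\rho_i^T|^2 .
\ee
Order the eigenvalues of $N$ so that $N_3$ has the opposite sign to $N_1$ and
$N_2$. The first two terms sum to $(N_1-N_2)^2+N_3^2-2N_3(N_1+N_2)>0$, and
(\ref{dilf}) fails again. This set therefore contains no critical point.

\paragraph{The converse.}
Take the gauging (\ref{vac}). At any point of its scalar manifold the
T-tensor is related by $K$ to a $P$-transform of (\ref{vac}). This has $Z=0$,
and $Y$ has eigenvalues $y_1,y_2,0,0,0$. Thus
\be
V=(y_1-y_2)^2+\tfrac12|M+M^T|^2\ge0 .
\ee
Since $V=0$ at (\ref{vac}), that point is an absolute minimum. This completes
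the proof.
\medskip

We can now list the gaugings which have a vacuum. For $y=0$ they are the flat
groups of \cite{SS}, in which the ungauged D=7 theory is twisted by a
generator of SO(5). For $y\ne0$ the shift (\ref{shift}) removes $m_1$. If
also $m_2=0$, then $R_{12}$ takes us back to $y=0$. Otherwise GL$^+$(5) and
$-1\in G$ set $y=m_2=1$, which leaves just one further theory: the D=7
CSO(2,0,3) model twisted by a rotation. It is not equivalent to a tensor with
$y=0$. For the latter the Clifford products of $W$ with the spinor components
of $\theta$ are all proportional to $1$, whereas here they span more than one
dimension.

The gravitino mass matrix at (\ref{vac}) is proportional to
$y+m_1\gamma_{12}+m_2\gamma_{34}$ (appendix B), so the squared masses are
proportional to $y^2+(m_1\pm m_2)^2$. For a non-zero gauging, supersymmetry
thus survives only in the familiar half-supersymmetric Scherk-Schwarz vacua,
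$y=0$ and $|m_1|=|m_2|$.

\section{Conclusion}

We have found all solutions of the constraints of gauged maximal D=6
supergravity, and all critical points of their potentials. The models of
\cite{Cowdall} form one of five types, and the twisted version of their
construction yields all five. Every vacuum is Minkowski, has no tachyonic
scalar, and belongs to the family (\ref{vac}).

It follows that no theory with an AdS$_6$ vacuum, such as Romans' F(4)
supergravity \cite{Romans}, can be a consistent truncation of a maximal
gauging. Likewise, no AdS$_6$ solution of D=10 or D=11 supergravity, whether
supersymmetric or not, is a vacuum of a consistent truncation to one of the
theories of \cite{BSS}.

We have not asked which members of type I lift further, to ten or eleven
dimensions. The explicit forms (\ref{Ia}) and (\ref{Ib}) should make that
question tractable. It would also be interesting to extend the analysis to
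trombone gaugings.

\section*{Appendix A}

This appendix gives the constraints (\ref{con}) in components. Let
$B(\psi,\psi')$ be the vector $\psi\gamma^P\psi'$. The three constraints are
\begin{gather}
e_m\theta^m+\eb^m\theta_m=0,\qquad
\theta^m\otimes\theta_m+\theta_m\otimes\theta^m=0, \label{LQ}\\
e_n\wedge B(\psi,\theta^n)+\eb^n\wedge B(\psi,\theta_n)=0
\quad\text{for }\psi=\theta^m,\ \theta_m . \label{Q2}
\end{gather}
The invariant pairing $\langle\psi,\chi\rangle$ of spinors is the coefficient
of $\Omega$ in $\psi^t\wedge\chi$, where $t$ reverses the order of the
factors \cite{Chev}. Up to an irrelevant normalisation,
$B(\psi,\psi)=\langle\psi,\eb^m\psi\rangle e_m+\langle\psi,e_m\psi\rangle\eb^m$.
The cubic term $\psi_3$ of (\ref{spinor}) obeys
\be
e_m\psi_3=\omega_{mp}\eb^p\Omega,\qquad e_ke_m\psi_3=\omega_{mk}\Omega,\qquad
\psi_3\wedge\eb^m\psi_3=(\omega\times\omega)^m\Omega .
\label{ids}
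\ee
The first two follow from the anticommutators. The third is fixed by SL(5)
covariance up to a factor, which one reads off from
$\psi_3=-\omega_{12}e_3e_4e_5-\omega_{34}e_1e_2e_5$. Polarising, we obtain
\be
B(\psi,\psi')=\left(\tau x'^m+\tau'x^m-(\omega\times\omega')^m\right)e_m
+\left(\omega_{mk}x'^k+\omega'_{mk}x^k\right)\eb^m .
\label{B}
\ee

Let $\theta^m=Y^{mn}e_n$ with $Y$ symmetric, and
$\theta_m=(M_m{}^n,Z_{m,np},\tau_m)$. The parts of degree 0, 2 and 4 of the
linear constraint give $\tr M=0$, $Z_{[m,np]}=0$ and $\tau_m=0$. The second
equation of (\ref{LQ}) gives
\be
M^TY+YM=0,\qquad Y^{nk}Z_{k,mp}=0 .
\label{YZ}
\ee
We use the cyclic identity in the form $Z_{m,pk}-Z_{p,mk}=-Z_{k,mp}$. For
$\psi=\theta^m$, equation (\ref{Q2}) then reproduces the second equation of
(\ref{YZ}). For $\psi=\theta_m$ it reads
\be
\left[Y^{nk}Z_{m,pk}+(Z_m\times Z_p)^n\right]e_n\wedge\eb^p
-\tfrac12(M\cdot Z)_{m,pq}\,\eb^p\wedge\eb^q=0 .
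\ee
The part of the bracket antisymmetric in $m,p$ is once more the second
equation of (\ref{YZ}). The constraints are therefore equivalent to
(\ref{con7}).

For (\ref{mag}) the linear constraint is
$Y^{mn}e_me_n+f^m{}_{mp}\eb^p\Omega=0$, and the second equation of (\ref{LQ})
is empty. The coefficients of $e_n\wedge\eb^p$ and $e_n\wedge e_p$ in
(\ref{Q2}) give (\ref{m1}) and (\ref{m2}). The antisymmetrisation of
$\epsilon^{pqrst}f^n{}_{st}$ over its six upper indices vanishes. Contracting
it with $f^m{}_{qr}$ gives, for traceless $f$,
\be
(f^m\times f^n)^p-(f^m\times f^p)^n
=\tfrac12\epsilon^{npqst}f^m{}_{qr}f^r{}_{st} .
\label{jac}
\ee
So for $Y=0$, equation (\ref{m2}) is the Jacobi identity.

Lastly, a shift $\exp\beta$ with $\beta=\frac12\beta^{pq}e_pe_q$ fixes the
vectors $e_m$ and multiplies spinors by $\exp\beta$. Write the polynomial
$\beta$ as $\frac16\beta_{knp}\eb^k\eb^n\eb^p\Omega$. The shift then adds
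$Y^{mk}\beta_{knp}$ to $f^m{}_{np}$. When $Y=0$ it adds
$-\frac12f^m{}_{pq}\beta^{pq}$ to $\xi^m$, by (\ref{ids}).

\section*{Appendix B}

The potential of \cite{BSS}, in the form quoted in eq.~(2.28) of \cite{KN1},
is
\be
{\bf V}=\frac{g^2}{2}\Big(2\sum_m|T^m|^2-|T|^2\Big),\qquad T=\gamma_mT^m .
\ee
Here the $T^m$ are the spinor components of the T-tensor along five
orthonormal positive vectors, the norm is the positive $K$-invariant one, and
$T$ is proportional to the gravitino mass matrix. In our basis the positive
and negative vectors are $e_m\pm\eb^m$, so
$T^m=\frac12(\theta^m+\theta_m)$. By the linear constraint,
$T=\frac12(\eb^m\theta^m+e_m\theta_m)$. The trace of the second equation of
(\ref{LQ}) removes the cross terms from $\sum|T^m|^2$, and we arrive at
(\ref{V}).

The norm of (\ref{spinor}) is
$|\psi|^2=|x|^2+\frac12\omega_{np}\omega_{np}+\tau^2$. For (\ref{seven}), and
for (\ref{mag}) with $Y=0$, we have respectively
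\be
\begin{aligned}
2T&=\tr Y+M_m{}^ne_me_n+Z_{m,mp}\,\eb^p\Omega,\\
2T&=\tfrac12f^m{}_{np}\,\eb^m\eb^n\eb^p\Omega+\xi^m\eb^m\Omega .
\end{aligned}
\ee
Terms of different degree are orthogonal. The two terms of degree two have
squared norms $\tr MM^T-\tr M^2$ and
$\frac12f^m{}_{np}f^m{}_{np}-f^m{}_{np}f^n{}_{mp}$. This gives (\ref{V7}) and
(\ref{Vf}). At (\ref{vac}) one has $T=y+m_1e_1e_2+m_2e_3e_4$. As a bispinor
of $K$ this is the $4\times4$ matrix $y+m_1\gamma_{12}+m_2\gamma_{34}$, with
eigenvalues $y+i(\pm m_1\pm m_2)$.

A generator $h$ of GL(5) acts as $h$ on lower indices and as $-h^T$ on upper
ones, and the spinor $1$ has weight $\frac12\tr h$. Hence $\Omega$ has weight
$-\frac12\tr h$. In (\ref{spinor}), $x$ therefore carries an extra weight
$\frac12\tr h$, while $\omega$ and $\tau$ carry $-\frac12\tr h$. This gives
(\ref{var}) and the variations of $f$ and $\xi$ used in (\ref{dilf}).

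As a check, $V_Y$ and $V_M$ reproduce the structures $2T_{ij}T^{ij}-T^2$ and
$Q_{(ij)}Q^{(ij)}$ obtained by explicit reduction in appendix A of
\cite{Cowdall}. Their weights 1 and 5 in (\ref{dil}) agree with the dilaton
factors $e^{\sigma/\sqrt{10}}$ and $e^{5\sigma/\sqrt{10}}$ found there.

\begin{thebibliography}{99}
\bibitem{BST} H.J. Boonstra, K. Skenderis and P.K. Townsend, {\it The
domain-wall/QFT correspondence}, hep-th/9807137.
\bibitem{DFMR} G. Dibitetto, J.J. Fern\'andez-Melgarejo, D. Marqu\'es and
D. Roest, {\it Duality orbits of non-geometric fluxes}, arXiv:1203.6562.
\bibitem{dRDY} M. de Roo, G. Dibitetto and Y. Yin, {\it Critical points of
maximal D=8 gauged supergravities}, arXiv:1110.2886.
\bibitem{DFM} G. Dibitetto, J.J. Fern\'andez-Melgarejo and D. Marqu\'es,
{\it All gaugings and stable de Sitter in D=7 half-maximal supergravity},
arXiv:1506.01294.
\bibitem{Tanii} Y. Tanii, {\it N=8 supergravity in six dimensions}, Phys.
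Lett. B145 (1984) 197.
\bibitem{Cowdall} P.M. Cowdall, {\it On gauged maximal supergravity in six
dimensions}, hep-th/9810041.
\bibitem{PPvN} M. Pernici, K. Pilch and P. van Nieuwenhuizen, Phys. Lett.
B143 (1984) 103.
\bibitem{BSS} E. Bergshoeff, H. Samtleben and E. Sezgin, {\it The gaugings of
maximal D=6 supergravity}, arXiv:0712.4277.
\bibitem{KN1} P. Karndumri and P. Nuchino, {\it Supersymmetric domain walls
in maximal 6D gauged supergravity I}, arXiv:2102.11185.
\bibitem{KN2} P. Karndumri and P. Nuchino, {\it Supersymmetric domain walls
in maximal 6D gauged supergravity II}, arXiv:2108.08260.
\bibitem{KN3} P. Nuchino and P. Karndumri, {\it Supersymmetric domain walls
in maximal 6D gauged supergravity III}, arXiv:2312.15777.
\bibitem{Nahm} W. Nahm, Nucl. Phys. B135 (1978) 149.
\bibitem{PPvNW} M. Pernici, K. Pilch, P. van Nieuwenhuizen and N.P. Warner,
Nucl. Phys. B249 (1985) 381.
\bibitem{DIP} G. Dall'Agata, G. Inverso and D. Partipilo, {\it Old and new
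vacua of 5D maximal supergravity}, JHEP 04 (2021) 039.
\bibitem{SW} H. Samtleben and M. Weidner, {\it The maximal D=7
supergravities}, hep-th/0506237.
\bibitem{SS} J. Scherk and J.H. Schwarz, Nucl. Phys. B153 (1979) 61;
E. Cremmer, J. Scherk and J.H. Schwarz, Phys. Lett. B84 (1979) 83.
\bibitem{LDS} A. Le Diffon and H. Samtleben, {\it Supergravities without an
action: gauging the trombone}, arXiv:0809.5180.
\bibitem{Chev} C. Chevalley, {\it The Algebraic Theory of Spinors}, Columbia
University Press (1954).
\bibitem{HRE} C.M. Hull and R.A. Reid-Edwards, {\it Flux compactifications of
M-theory on twisted tori}, hep-th/0603094.
\bibitem{DGR} G. Dibitetto, A. Guarino and D. Roest, {\it Charting the
landscape of N=4 flux compactifications}, arXiv:1102.0239.
\bibitem{DI} G. Dall'Agata and G. Inverso, {\it On the vacua of N=8 gauged
supergravity in 4 dimensions}, arXiv:1112.3345.
\bibitem{Romans} L.J. Romans, {\it The F(4) gauged supergravity in six
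dimensions}, Nucl. Phys. B269 (1986) 691.
\end{thebibliography}

\end{document}
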